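\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\Koff}{K_{\mathrm{off}}}
\newcommand{\Kro}{K_{\mathrm{ro}}}
\newcommand{\Kss}{K_{\mathrm{ss}}}
\newcommand{\Kall}{K_{\mathrm{all}}}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textit{#1}\ }

\title{Online Selection Before Preferences Are Known}
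\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A decision maker sees $n$ candidates one at a time and may irrevocably retain $k$ of them. The utility function that will judge them belongs to a known class but is revealed only at the end. Cristi, Kong, and Zhang asked how the resulting loss depends on $k$ and on the class. We address this question for arbitrary classes and worst-case candidates. Let $M(\delta)$ be the largest number of candidates each of which beats all the others by a relative margin $\delta$ under some utility in the class. Expected relative loss $\eps$ requires $M(2\eps)/2$ selections even offline. We prove that $O(\int_{\eps/50}^1M(\delta)\,d\delta/\delta)$ selections suffice online, both in random order with no prior information and in adversarial order with one sample from each distribution. The bound does not depend on $n$, and for every function $M$ it is attained, up to constants, by some class. Consequently every polynomial offline rate is also achievable online. For linear utilities or norms in $d\ge2$ criteria, the optimal loss is $\Theta(k^{-2/(d-1)})$, with constants independent of $d$. If the retained set must serve all utilities at once, then $O(M\log 2M)$ selections suffice in random order, where $M=M(\eps/5)$. Here the logarithm is needed. In every fixed dimension $d\ge2$, selecting an $\eps$-approximate Pareto set irrevocably takes $\Theta(\log(1/\eps))$ times as many points as selecting it offline.
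\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

In the secretary problem, candidates appear in random order and each must be taken or dismissed on the spot. One choice finds the best candidate with probability about $1/e$. With $k$ choices, the probability of missing it decays exponentially in $k$~\cite{GM66,EFN18}. A similar improvement holds for independent values arriving in adversarial order, given one sample from each distribution~\cite{EFN18}. These results presuppose that the decision maker can tell which of two candidates is better.

With several criteria, that comparison may not be available when the decision is due. Cristi, Kong, and Zhang~\cite{CKZ26} therefore count every Pareto-maximal candidate as a success. For i.i.d.\ points with independent or nonsingular Gaussian coordinates, they show that the optimal failure probability is asymptotic to $2/(M_n\log M_n)$, where $M_n$ is the expected size of the Pareto frontier. They also point out that a maximal candidate can be poor under the preferences that eventually apply. They ask what can be guaranteed for a given class of preferences by retaining several candidates, and how quickly the guarantee improves as more are retained.

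We study this question with no assumption on the class or on the candidates. A class $\cU$ of nonnegative utility functions is known. The members of a pool $P$ arrive one at a time, and the decision maker irrevocably retains a set $S$ of at most $k$ of them. A utility $u\in\cU$ is then announced. The rule has \emph{loss} $\eps$ if, for every $u\in\cU$, the expected utility of the best member of $S$ is at least $1-\eps$ times that of the best member of $P$.

There are two difficulties. The class is usually infinite, so one cannot run a separate secretary rule for each utility. Also, a candidate that matters now may be superseded later, and its place in $S$ cannot be recovered. Keeping a good summary of every prefix takes a number of selections that grows with $n$, even for a single criterion. We show that online rules nevertheless match the offline rate whenever that rate is polynomial.

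\subsection{Main results}

The answer is governed by a frontier size, now measured at each scale and in the worst case. Say that a candidate is on the \emph{$\delta$-frontier} of a pool if some $u\in\cU$ gives every other member less than $1-\delta$ times its utility. Let $M(\delta)$ be the largest possible size of a $\delta$-frontier, and put
\begin{equation}\label{eq:integral}
I(\eps)=\int_\eps^1M(\delta)\,\frac{d\delta}{\delta}.
\end{equation}
For every class, the number $K(\eps)$ of online selections needed for loss $\eps$ satisfies
\begin{equation}\label{eq:headline}
\tfrac12M(2\eps)\le K(\eps)\le C\,I(\eps/C),
\end{equation}
where $C$ is an absolute constant (Theorem~\ref{thm:main}). The lower bound applies even to randomized offline selection. The upper bound holds in two settings. In the first, an arbitrary pool arrives in random order. This includes i.i.d.\ points from an unknown distribution with any dependence among the coordinates. In the second, independent candidates arrive in adversarial order, and the rule has seen one sample from each of their distributions.

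The two sides of \eqref{eq:headline} have the same order whenever $M(\delta)$ has the order of a power of $1/\delta$. In general they differ by at most a factor $O(\log(1/\eps))$ and a constant rescaling of $\eps$. Neither side can be improved in terms of $M$, beyond the constants. Every possible function $M$ arises from one class that needs $I(\eps)$ selections and from another that needs only $M(\eps)+1$ (Theorem~\ref{thm:sharp}).

\paragraph{All preferences at once.}
If the utility is chosen by someone who has seen $S$, then $S$ must contain a near-best candidate for every $u\in\cU$ simultaneously. In random order, we achieve this with probability $1-\eta$ using $O(M\log(M/\eta))$ selections, where $M=M(\eps/5)$. This again holds for every class and every $n$ (Theorem~\ref{thm:all}).

\paragraph{Linear and concave preferences.}
For points in $\R_+^d$ with $d\ge2$, and nonnegative linear utilities or arbitrary seminorms, the optimal loss with $k$ selections is
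\[
\Theta\bigl(k^{-2/(d-1)}\bigr)
\]
offline and in both online settings. The constants are absolute, and the coordinates need no bound or normalization. We also determine the rate for nondecreasing concave utilities on a box $[1,\Delta]^d$, which include the Cobb--Douglas and Leontief utilities. For both families, we show that the logarithm in the simultaneous guarantee is necessary (Theorem~\ref{thm:examples}). Table~\ref{tab:rates} collects the rates.

\begin{table}[ht]
\centering
\begin{tabular}{llcc}
\toprule
Guarantee & Setting & Linear or seminorm & Concave\\
\midrule
Each preference & offline & $\eps^{-(d-1)/2}$ & $\eps^{-(d-1)}$\\
 & random order & $\eps^{-(d-1)/2}$ & $\eps^{-(d-1)}$\\
 & single sample & $\eps^{-(d-1)/2}$ & $\eps^{-(d-1)}$\\
\midrule
All at once & offline & $\eps^{-(d-1)/2}$ & $\eps^{-(d-1)}$\\
 & random order & $\eps^{-(d-1)/2}\log(1/\eps)$ & $\eps^{-(d-1)}\log(1/\eps)$\\
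\bottomrule
\end{tabular}
\caption{The order of the optimal number of selections, for fixed $d\ge2$ and $\Delta$. The offline upper bounds are classical~\cite{AHV04,Chan06,PY00}. The online rows are proved here.}
\label{tab:rates}
\end{table}

\subsection{Proof overview}

By linear programming duality, every pool carries weights of total at most $2M(\delta)$ such that, for each utility, the candidates within a factor $1-\delta$ of the best have weight at least one. We call such weights a fractional cover. Our rules use them as selection probabilities.

In random order, we compute a cover of the candidates seen so far and select the newcomer with probability equal to its weight. Successive covers need not be related. The best candidate can thus be passed over in favor of an earlier substitute, which was itself passed over in favor of a still earlier one. A one-step recursion shows that these errors are averaged over time and do not add up. Early covers can therefore be coarse and cheap, and their total cost is the integral \eqref{eq:integral}.

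With one sample, we put the samples in a private random order and judge each real candidate in the place of its own sample. Exchanging a candidate with its sample preserves the distribution, so the real selections behave like those of a random-order rule run on the samples. To make the loss small, we stack covers at geometrically increasing margins. Then the best candidate is either selected for certain or has many substitutes at every scale, and missing all of them is exponentially unlikely.

For the simultaneous guarantee, no union bound over the utilities is available. We instead run many exchangeable copies of a weak rule on a short prefix. At most $M$ copies can contribute to the frontier of their combined output. This forces the output to nearly dominate all but polynomially many later candidates, and a halving procedure handles those. For the lower bound, we hide a few indispensable candidates among many that look the same on arrival and are superseded later.

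\subsection{Related work}

The closest work is that of Cristi, Kong, and Zhang~\cite{CKZ26}, who pose the question and review the history of multicriteria stopping. Like the secretary problems on partial orders~\cite{FW10,KLVV11}, their results concern one selection and treat all maximal elements alike. Retaining $k$ candidates under one known utility was studied by Gilbert and Mosteller~\cite{GM66}, Assaf and Samuel-Cahn~\cite{AS00}, and Ezra, Feldman, and Nehama~\cite{EFN18}. That is the case $M\equiv1$, where \eqref{eq:headline} recovers the $O(\log(1/\eps))$ upper bounds of~\cite{EFN18}. A known prior on $\cU$ makes the objective submodular. Submodular secretary algorithms then obtain a constant fraction of the best $k$-set~\cite{KT17,ASS19}, whereas we seek vanishing loss without a prior.

Small sets that serve a whole class of objectives are well studied offline, as approximate Pareto sets~\cite{PY00}, $\eps$-kernels~\cite{AHV04,Chan06}, regret-minimizing sets~\cite{NSLLX10,AKSS17}, and portfolios~\cite{GMS23}. Streaming algorithms for such sets may discard stored points~\cite{Chan06,BBKLY18}. Online coresets for convex hulls never discard points and allow adversarial order, but the bounds in~\cite{WY22,MMO24} depend on the length or the conditioning of the input.

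Several tools come from earlier work. The quantity $M(\delta)$ is a margin analogue of the star number of Hanneke and Yang~\cite{HY15}. Lemma~\ref{lem:cover} is a version of the bound on fractional domination in digraphs due to Harutyunyan, Le, Newman, and Thomass\'e~\cite{HLNT18}. Solving an offline problem on each prefix and analyzing the arrivals backward is the method of Kesselheim et al.~\cite{KRTV13,KT17}. Conditioning on the unordered pair formed by a value and its sample is standard for single-sample prophet inequalities~\cite{AKW14,RWW20,CCES20}. Faw, Singla, and Wang~\cite{FSW26} simulate a random-order algorithm on samples for online allocation and compare the two runs through tangent sequences~\cite{dlPG99}. Lemma~\ref{lem:swap} is an elementary comparison of the same kind. Lemma~\ref{lem:filter} uses Clarkson's sampling argument~\cite{Cla95,GW01}, and the prior in Section~\ref{sec:sharp} is the one used for the game of Googol in~\cite{Fer89}.

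\paragraph{Organization.}
Section~\ref{sec:model} defines the settings and states the general bounds. Section~\ref{sec:covers} relates the frontier size to offline selection. Sections~\ref{sec:ro} and~\ref{sec:ss} treat random and adversarial order, and Section~\ref{sec:sharp} shows that their bounds are sharp. Section~\ref{sec:all} concerns the simultaneous guarantee. Section~\ref{sec:examples} computes the rates for linear and concave preferences. The appendix proves two probability estimates shared by the rules.

\section{Model and Information Settings}
\label{sec:model}

\subsection{Model}

Fix a set $\cX$ of \emph{descriptions} and a class $\cU$ of \emph{preferences} $u:\cX\to[0,\infty)$, not all identically zero. A \emph{pool} is a finite set of candidates, each with a description. Different candidates may have the same description. We write $u(x)$ for the utility of the description of $x$, and
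\[
u(Q)=\max_{x\in Q}u(x),\qquad u(\varnothing)=0.
\]

Let $0<\delta<1$. A pool $Q$ \emph{$\delta$-dominates} a candidate $x$ if $u(Q)\ge(1-\delta)u(x)$ for every $u\in\cU$. The \emph{$\delta$-frontier} of $Q$ consists of the members $x$ that are not $\delta$-dominated by $Q\setminus\{x\}$. A pool equal to its own $\delta$-frontier is \emph{$\delta$-separated}. Every $\delta$-frontier is $\delta$-separated, so its size is at most
\[
M(\delta)=\sup\{|Q|:Q\text{ is $\delta$-separated}\}.
\]
For distinct points of $\R^d$ and the class of all nonnegative nondecreasing functions, the $\delta$-frontier is the Pareto frontier. The function $M$ is nonincreasing and at least one. It is right-continuous because separation is defined by strict inequalities. The integral \eqref{eq:integral} satisfies $I(\eps)\ge\log(1/\eps)$.

An online rule knows $\cU$ and the size $n$ of the pool $P$. It sees the descriptions one at a time and immediately retains or rejects each candidate, possibly at random. Let $S$ be the retained set. The rule has \emph{budget} $k$ if $|S|\le k$ always. It has \emph{loss} $\eps$ if, on every input,
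\begin{equation}\label{eq:loss}
\E[u(S)]\ge(1-\eps)\,\E[u(P)]\qquad\text{for every }u\in\cU.
\end{equation}

\paragraph{Additional Notation.}
We use natural logarithms unless another base is shown, and $[m]=\{1,\ldots,m\}$. For weights $y$ on a pool $Q$ and any set $F$, we write $y(F)=\sum_{x\in F\cap Q}y(x)$. The variables $U_1,U_2,\ldots$ are uniform on $(0,1]$ and independent of each other and of everything else. Implicit constants are absolute unless a subscript indicates otherwise.

\subsection{Information Settings}

\paragraph{Offline.}
The rule sees the whole pool and then chooses a random subset.

\paragraph{Random order.}
The pool is arbitrary and unknown, and its members arrive in uniformly random order. By conditioning on the pool, a guarantee in this setting extends to all exchangeable sequences, and in particular to i.i.d.\ samples.

\paragraph{Single sample.}
The pool consists of independent draws $Z_i\sim F_i$ from unknown distributions $F_1,\ldots,F_n$. The rule first receives independent samples $Y_i\sim F_i$, which cannot be retained. The candidates then arrive with their indices. An adversary chooses the order after seeing all candidates, all samples, and the random seed of the rule.

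\medskip
Let $\Koff(\eps)$, $\Kro(\eps)$, and $\Kss(\eps)$ be the smallest budgets with which loss $\eps$ is achievable for every $n$ in the three settings. An offline rule can simulate either kind of online rule, using point masses in the second case. Hence $\Koff\le\min\{\Kro,\Kss\}$.

\begin{theorem}\label{thm:main}
For every class of preferences and every $0<\eps<1/2$,
\[
\Koff(\eps)\ge\tfrac12M(2\eps),\qquad
\Kro(\eps)\le\lceil8\,I(\eps/5)\rceil,\qquad
\Kss(\eps)\le\lceil3000\,I(\eps/50)\rceil.
\]
\end{theorem}

The three bounds follow from Proposition~\ref{prop:offline} and Theorems~\ref{thm:ro} and~\ref{thm:ss}. Substituting $M(\delta)\le2\Koff(\delta/2)$ into \eqref{eq:integral} compares online and offline selection directly.

\begin{corollary}\label{cor:transfer}
For $0<\eps<1/2$, both $\Kro(\eps)$ and $\Kss(\eps)$ are $O(\Koff(\eps/100)\log(1/\eps))$. If $\alpha>0$ and $\Koff(\eps)\le A\eps^{-\alpha}$ for all such $\eps$, then both are $O_\alpha(A\eps^{-\alpha})$.
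\end{corollary}

\section{Frontier Size and Offline Selection}
\label{sec:covers}

A large frontier forces a large budget. Conversely, if all frontiers are small, then every pool has a small fractional summary.

\subsection{Lower Bound}

\begin{proposition}\label{prop:offline}
For $0<\eps<1/2$, we have $\Koff(\eps)\ge M(2\eps)/2$. The same lower bound holds for rules that need only work on i.i.d.\ samples from a known distribution.
\end{proposition}

\begin{proof}
Let $Q$ be $2\eps$-separated. With budget $k$, some $x\in Q$ is retained with probability $p\le k/|Q|$. Choose $u$ with $u(Q\setminus\{x\})<(1-2\eps)u(x)$. Then $u(Q)=u(x)>0$ and
\[
\E[u(S)]\le\bigl(1-2\eps(1-p)\bigr)u(x).
\]
Thus \eqref{eq:loss} requires $p\ge1/2$, and so $k\ge|Q|/2$. For the second assertion, sample uniformly from the descriptions in $Q$ and let $n\to\infty$. Every description appears with probability tending to one, while some description is retained with probability at most $k/|Q|$.
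\end{proof}

\subsection{Fractional Covers}

The \emph{$\delta$-band} of $u$ in a nonempty pool $Q$ is $\{z\in Q:u(z)\ge(1-\delta)u(Q)\}$. A \emph{$\delta$-cover} of $Q$ is a function $y:Q\to[0,1]$ that gives weight at least one to every $\delta$-band.

\begin{lemma}\label{lem:cover}
Every nonempty pool has a $\delta$-cover of total weight at most $2M(\delta)$.
\end{lemma}

\begin{proof}
If every preference vanishes on $Q$, total weight one suffices. Otherwise we need only consider preferences with $u(Q)>0$, since the others have band $Q$. For each of the finitely many bands $B$, fix such a preference $u_B$ defining it and a maximizer $x_B$ of $u_B$ in $Q$. By linear programming duality, the least weight of a cover equals $\Pi=\sum_B\pi_B$ for some $\pi_B\ge0$ satisfying $\sum_{B\ni z}\pi_B\le1$ for all $z\in Q$.

Join distinct bands $B,B'$ by an edge if $x_B\in B'$ or $x_{B'}\in B$. The maximizers of an independent set of bands are distinct and form a $\delta$-separated pool. So this graph has independence number at most $M(\delta)$. The Motzkin--Straus theorem~\cite{MS65} states that, in a graph with independence number $\alpha$, two i.i.d.\ random vertices are equal or adjacent with probability at least $1/\alpha$. Drawing $B,B'$ from $\pi/\Pi$ gives
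\[
\frac1{M(\delta)}\le\Prb\{x_B\in B'\}+\Prb\{x_{B'}\in B\}\le\frac2\Pi.\qedhere
\]
\end{proof}

From now on, \emph{the} $\delta$-cover of $Q$ is the one of least Euclidean norm among those of least total weight. It is unique and determined by the family of bands, so it does not depend on how $Q$ is ordered. When descriptions are random, we assume that the preferences are measurable and that the family of bands depends measurably on the descriptions. The latter is automatic if $\cX$ or $\cU$ is countable. For the seminorms and concave functions of Section~\ref{sec:examples}, the dependence is semialgebraic.

\section{Random Order}
\label{sec:ro}

Selecting according to a cover of weight $W$ costs $W/t$ selections in expectation at time $t$. Early accuracy is therefore expensive. We let the margin shrink as the arrivals proceed.

\begin{theorem}\label{thm:ro}
Let $0<\eps<1/5$. For every integer $k\ge8I(\eps)$, there is a random-order rule with budget $k$ and loss $5\eps$.
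\end{theorem}

\subsection{Time-Dependent Margin Rule}

Let $Z_1,\ldots,Z_n$ be the arrivals and $Q_t=\{Z_1,\ldots,Z_t\}$. The rule \emph{nominates} some candidates and retains the first $k$ nominees. It always nominates $Z_1$. For $t\ge2$, put
\[
\delta_t=\eps\sqrt{\frac n{t-1}}.
\]
If $\delta_t\ge1$, then $Z_t$ is not nominated. Otherwise the rule computes the $\delta_t$-cover $y$ of $Q_t$ and nominates $Z_t$ when $U_t\le y(Z_t)$. Let $R_t$ be the set of nominees through time $t$.

\subsection{Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:ro}]
Fix the pool $P$ and a preference $u$.

\proofstep{Loss of the nominees.}
Let $e_t$ be the least number in $[0,1]$ such that
\[
\E[u(R_t)\mid Q_t=Q]\ge(1-e_t)u(Q)
\]
for every $t$-element subpool $Q$. Then $e_1=0$. We claim that
\begin{equation}\label{eq:recursion}
te_t\le(t-1)e_{t-1}+2\delta_t,\qquad 2\le t\le n.
\end{equation}
Fix $Q$ with $u(Q)>0$, rescale so that $u(Q)=1$, and choose $x\in Q$ with $u(x)=1$. Given $Q_t=Q$, the candidate $Z_t$ is uniform in $Q$, and the others have arrived in uniformly random order. Write
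\[
L(z)=\E[1-u(R_t)\mid Q_t=Q,\ Z_t=z].
\]
We must bound $\sum_{z\in Q}L(z)$ by the right side of \eqref{eq:recursion}. We have $L(x)\le1$, and $L(z)\le e_{t-1}$ for $z\ne x$. This settles the case $\delta_t\ge1$.

Otherwise, let $y$ be the $\delta_t$-cover of $Q$. Choose weights $0\le w\le y$ supported on the $\delta_t$-band of $u$, with $w(x)=y(x)$ and $w(Q)=1$. For $z\ne x$, splitting according to whether $U_t\le w(z)$ gives
\[
L(z)\le w(z)\delta_t+(1-w(z))e_{t-1}.
\]
If $w(x)<1$, the band contains another candidate, so $u(Q\setminus\{x\})\ge1-\delta_t$. Hence in all cases
\[
L(x)\le(1-w(x))(\delta_t+e_{t-1}).
\]
Since $\sum_{z\ne x}w(z)=1-w(x)$, these bounds add up to $(t-1)e_{t-1}+2(1-w(x))\delta_t$. This proves \eqref{eq:recursion}. Summing over $t$,
\begin{equation}\label{eq:ro-loss}
e_n\le\frac2n\sum_{t=2}^n\delta_t\le4\eps.
\end{equation}

\proofstep{Number of nominees.}
By monotonicity of $M$ and the substitution $\delta=\eps\sqrt{n/s}$,
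\[
\sum_{t\ge2:\ \delta_t<1}\frac{2M(\delta_t)}t
\le2\int_{\eps^2n}^nM\bigl(\eps\sqrt{n/s}\bigr)\frac{ds}s=4I(\eps).
\]
Lemmas~\ref{lem:cover} and~\ref{lem:reverse}(a) give $\E[2^{|R_n|-1}]\le e^{4I(\eps)}$. Therefore
\[
\Prb\{|R_n|>k\}\le2^{-k}e^{4I(\eps)}\le e^{-I(\eps)}\le\eps.
\]
Outside this event $S=R_n$, so \eqref{eq:ro-loss} gives $\E[u(S)]\ge(1-5\eps)u(P)$.
\end{proof}

\section{Adversarial Order with One Sample}
\label{sec:ss}

We next replace the random arrival order by one sample from each distribution. The set of nominees will not depend on the arrival order, so the adversary matters only when there are more than $k$ nominees.

\begin{theorem}\label{thm:ss}
Let $0<\eps<1/50$. For every integer $k\ge3000I(\eps)$, there is a single-sample rule with budget $k$ and loss $50\eps$.
\end{theorem}

\subsection{Layered Cover Rule}

In this section put $\delta_r=2^r\eps$, and call an integer $r\ge1$ a \emph{scale} if $\delta_r<1$.

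\begin{lemma}\label{lem:layered}
Every pool $Q$ has weights $y^Q:Q\to[0,1]$, independent of its ordering, with $y^Q(Q)\le590I(\eps)$ and the following property. If $x\in Q$ and $y^Q(x)<1$, then for every $u\in\cU$ and every scale $r$,
\begin{equation}\label{eq:layered}
y^Q\bigl(\{z:u(z)\ge(1-\delta_r)u(x)\}\bigr)\ge101r.
\end{equation}
\end{lemma}

\begin{proof}
Start with $w=0$. For each scale $r$, perform the following step $202$ times. Add to $w$ the $\delta_r$-cover of the subpool $\{z\in Q:w(z)<1\}$, unless that subpool is empty. At the end $w<2$ everywhere, so $y^Q=\min\{w,1\}$ satisfies $y^Q\ge w/2$.

If $y^Q(x)<1$, then $x$ belonged to every subpool that was covered. Each of the $202r$ steps at scales $1,\ldots,r$ thus added weight at least one to the set in \eqref{eq:layered}, which proves that inequality. Finally, $M(\delta_r)\log2\le\int_{\delta_r/2}^{\delta_r}M(\delta)\,d\delta/\delta$. By Lemma~\ref{lem:cover}, the total weight is at most $404I(\eps)/\log2\le590I(\eps)$.
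\end{proof}

We may assume that $n=2h$. Otherwise add an imaginary candidate and sample on which all preferences vanish, which does not change $M$. The rule privately relabels the indices by a uniformly random permutation. In the new labels, the \emph{reference pool} of $Z_i$ is
\[
\{Y_1,\ldots,Y_{i-1},Z_i\}\quad\text{if }i>h,\qquad
\{Z_i,Y_{i+1},\ldots,Y_n\}\quad\text{if }i\le h.
\]
When $Z_i$ arrives, the rule nominates it if $U_i\le y^Q(Z_i)$, where $Q$ is its reference pool. It retains the first $k$ nominees. Let $R$ be the set of all nominees.

\subsection{Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
Fix $u$. Throughout the proof we condition on the $n$ unordered pairs $\{Y_i,Z_i\}$, in their original labels. Independent fair coins then decide which member of each pair is the sample. For a fixed set $F$ of the $2n$ members, let
\begin{equation}\label{eq:AB}
\begin{aligned}
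A&=\sum_{i=h+1}^{2h}A_i,&\qquad A_i&=\ind\bigl\{Z_i\in F,\ U_i\le y^{\{Y_1,\ldots,Y_{i-1},Z_i\}}(Z_i)\bigr\},\\
B&=\sum_{i=h+1}^{2h}B_i,& B_i&=\ind\bigl\{Y_i\in F,\ U_i\le y^{\{Y_1,\ldots,Y_i\}}(Y_i)\bigr\}.
\end{aligned}
\end{equation}
Thus $A$ counts the nominees in $F$ with index above $h$. Lemma~\ref{lem:swap} compares $A$ with $B$. Given the coins, the samples are in uniformly random order, so Lemma~\ref{lem:reverse} applies to $B$ with the weights $y^Q\ind_F$.

\proofstep{Number of nominees.}
Let $F$ contain all $2n$ members. Cauchy--Schwarz and the two lemmas give
\[
\E[(3/2)^{A/2}]\le\E[(3/2)^A2^{-B}]^{1/2}\,\E[2^B]^{1/2}\le e^{295I(\eps)}.
\]
By symmetry, the same bound holds for the number of nominees with index at most $h$. Another application of Cauchy--Schwarz gives $\E[(3/2)^{|R|/4}]\le e^{295I(\eps)}$. Since $\log(3/2)>2/5$,
\begin{equation}\label{eq:ss-overflow}
\Prb\{|R|>k\}\le e^{295I(\eps)-k/10}\le\eps.
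\end{equation}

\proofstep{Missing a fixed level.}
We claim that, for every $v>0$ and every scale $r$,
\begin{equation}\label{eq:level}
\Prb\{u(P)\ge v,\ u(R)<(1-\delta_r)^2v\}\le2e^{-2r}.
\end{equation}
Call a sample \emph{high} if its utility is at least $(1-\delta_r)v$, and take $F=\{z:u(z)\ge(1-\delta_r)^2v\}$. On the event in \eqref{eq:level}, we have $A=0$, and some $Z_i$ of utility at least $v$ is not nominated. That candidate has weight less than one in its reference pool. Since all weights are at most one, \eqref{eq:layered} shows that at least $101r-1\ge100r$ samples are high.

Condition on coins for which this is so, and mark $100r$ high samples. The number of marked samples among $Y_1,\ldots,Y_h$ is hypergeometric with mean $50r$. By Hoeffding's inequality for sampling without replacement~\cite{Hoe63}, it is below $25r$ with probability at most $\exp(-2(25r)^2/(100r))\le e^{-2r}$.

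Otherwise, each pool $Q=\{Y_1,\ldots,Y_i\}$ with $i>h$ has at least $25r$ high members. Either they all have weight one, or \eqref{eq:layered} applies to one of them. In both cases $y^Q(F)\ge25r$. Let $G$ be the event that this last inequality holds for every $i>h$. By Cauchy--Schwarz, Lemma~\ref{lem:swap}, and Lemma~\ref{lem:reverse}(b),
\[
\Prb\{A=0,\ G\}\le\E[(3/2)^B2^{-A}]^{1/2}\,\E[(2/3)^B\ind_G]^{1/2}\le e^{-25r/12}\le e^{-2r}.
\]
This proves \eqref{eq:level}.

\proofstep{Summing over scales.}
List the $2n$ members in order of decreasing utility. The first $2r$ are all samples with probability at most $4^{-r}$, and with probability zero if $2r>n$. Otherwise $u(P)$ equals one of at most $2r$ fixed values, and we apply \eqref{eq:level} to each positive one. Put $\ell=1-u(R)/u(P)$, with $\ell=0$ if $u(P)=0$. Since $(1-\delta_r)^2\ge1-2\delta_r$,
\[
\Prb\{\ell>2^{r+1}\eps\}\le4^{-r}+4re^{-2r}\le5r4^{-r}.
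\]
This also holds when $r\ge1$ is not a scale, because $\ell\le1$. Therefore
\[
\E[\ell]\le4\eps+\sum_{r\ge1}2^{r+1}\eps\cdot5r4^{-r}=24\eps.
\]
Let $v^*$ be the largest of the $2n$ utilities, so that $v^*\le2\E[u(P)]$. For every arrival order, $S=R$ whenever $|R|\le k$. With \eqref{eq:ss-overflow}, this gives
\[
\E[u(P)-u(S)]\le25\eps v^*\le50\eps\,\E[u(P)].
\]
Averaging the resulting lower bound on $\E[u(S)]$ over the pairs completes the proof.
\end{proof}

\section{Sharpness of the General Bounds}
\label{sec:sharp}

Both sides of \eqref{eq:headline} occur for every finite function $M$. Our examples combine many one-dimensional problems whose stakes differ.

\begin{theorem}\label{thm:sharp}
Let $m:(0,1)\to\{1,2,\ldots\}$ be nonincreasing and right-continuous. There is a class with $M=m$ such that, for every $0<\eps<1/4$,
\[
\Kro(\eps)\ge I(\eps),\qquad\Kss(\eps)\ge\tfrac14I(4\eps).
\]
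The second bound holds even if the distributions and the arrival order are known. There is also a class with $M=m$ for which both budgets are at most $M(\eps)+1$.
\end{theorem}

\begin{proof}
For each integer $1\le c\le\sup m$, put $\gamma_c=\sup\{\delta:m(\delta)\ge c\}$. By right-continuity, $m(\delta)=\#\{c:\gamma_c>\delta\}$. A description is a pair $(c,z)$, consisting of a \emph{chain} $c$ and a \emph{height} $z\ge0$. For $\ell>0$, let $u_{c,\ell}$ equal $1$ on the descriptions in chain $c$ of height at least $\ell$, and $1-\gamma_c$ elsewhere.

A $\delta$-separated pool with at least two members uses only chains with $\gamma_c>\delta$, and uses each at most once. One candidate of height one from each such chain gives a $\delta$-separated pool. Hence $M=m$ and
\begin{equation}\label{eq:chain-sum}
I(\eps)=\sum_{c:\ \gamma_c>\eps}\log(\gamma_c/\eps).
\end{equation}

\proofstep{Random order.}
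Independently for each chain with $\gamma_c>\eps$, draw $\Theta$ with density $\theta^{-2}$ on $(1,\infty)$, and then $N-1$ independent heights uniform on $(0,\Theta)$. Consider a rule with loss $\eps$. For each realized pool, apply \eqref{eq:loss} to $u_{c,\ell}$, with $\ell$ the greatest height in chain $c$. It follows that the highest candidate of that chain is rejected with probability at most $\tau=\eps/\gamma_c$.

Let $H_1,\ldots,H_{N-1}$ be the heights in this chain in order of arrival, and let $L_i=\max\{1,H_1,\ldots,H_i\}$. Given the first $i$ heights, $\Theta$ has density proportional to $\theta^{-i-2}$ on $(L_i,\infty)$. The next $s$ heights are thus all below $L_i$ with probability $(i+1)/(i+1+s)$. The other chains and their interleaving carry no information about these heights.

For $2\le j\le N$, the event $H_{j-1}>L_{j-2}$ therefore has probability $1/j$. Given any history in which it occurs, that candidate is the highest of its chain with probability $j/N$. Let $r_j\in[0,1/j]$ be the probability that the event occurs and the candidate is rejected. Then $\sum_jjr_j/N\le\tau$. The expected number retained from the chain is at least
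\[
\sum_{j=2}^N\Bigl(\frac1j-r_j\Bigr)
\ge\sum_{j=2}^N\Bigl(\frac1j-r_j+\frac{jr_j}{\tau N}\Bigr)-1
\ge\sum_{j=2}^N\min\Bigl\{\frac1j,\frac1{\tau N}\Bigr\}-1.
\]
The right side tends to $\log(1/\tau)$ as $N\to\infty$. Sum over the chains and use \eqref{eq:chain-sum}.

\proofstep{Known distributions.}
For each chain with $\gamma_c>4\eps$, present $N$ candidates in order. Independently, the $j$th has height $j$ with probability $1/2$ and height zero otherwise. Let $r_j$ be the probability that it has height $j$ and is rejected. All later heights in the chain are zero with probability $2^{j-N}$, independently of that event. Applying \eqref{eq:loss} to $u_{c,j}$ gives $\gamma_c2^{j-N}r_j\le\eps$. For large $N$, at least $\log(\gamma_c/(4\eps))$ indices therefore have $r_j\le1/4$. Each of these candidates is retained with probability at least $1/4$, so the budget is at least $I(4\eps)/4$.

\proofstep{A class attaining the lower bound.}
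Allow only height one. This leaves $M$ unchanged. Retaining the first arrival, and the first candidate from each chain with $\gamma_c>\eps$, gives loss $\eps$ in every order.
\end{proof}

\section{All Preferences at Once}
\label{sec:all}

We now return to random order and allow the preference to depend on the retained set. Let $\Kall(\eps)$ be the smallest budget with which, for every $n$, some rule satisfies
\begin{equation}\label{eq:all}
\Prb\{u(S)\ge(1-\eps)u(P)\text{ for all }u\in\cU\}\ge\tfrac12
\end{equation}
on every pool of size $n$.

\begin{theorem}\label{thm:all}
Let $0<\delta<1$, $0<\eta\le1/2$, and $M=M(\delta)<\infty$. There is a random-order rule with budget $O(M\log(M/\eta))$ such that, on every pool, with probability at least $1-\eta$,
\[
u(S)\ge(1-\delta)^5u(P)\qquad\text{for all }u\in\cU.
\]
In particular, $\Kall(\eps)=O\bigl(M(\eps/5)\log(2M(\eps/5))\bigr)$.
\end{theorem}

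\subsection{Upper Bound}

We use three lemmas, with $\delta$ and $M$ as in the theorem. The first shows that a short prefix can be sacrificed.

\begin{lemma}\label{lem:core}
Every pool $P$ has a subpool $P^*$ of size at most $2M^2$ such that $u(P^*)\ge(1-\delta)^2u(P)$ for all $u\in\cU$.
\end{lemma}

\begin{proof}
Let $y$ be the $\delta$-cover of $P$. Make $2M^2+1$ independent draws from $y/y(P)$ and regard them as distinct candidates. By symmetry, the last is on their $\delta$-frontier with probability at most $M/(2M^2+1)$. Let $P^*$ consist of the first $2M^2$ draws. The members of $P$ that it does not $\delta$-dominate have expected weight at most $y(P)M/(2M^2+1)<1$. Fix an outcome with weight below one. Then every $\delta$-band contains a member that is $\delta$-dominated by $P^*$.
\end{proof}

The second lemma handles small pools. The \emph{$r$-round filter} is the following online procedure. In each of $r$ rounds, it retains the next $2M$ arrivals that are not $\delta$-dominated by the candidates retained in earlier rounds. It need not know the length of its input.

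\begin{lemma}\label{lem:filter}
If a pool $E$ arrives in uniformly random order, the output of the $r$-round filter $\delta$-dominates every member of $E$ with probability at least $1-|E|2^{-r}$.
\end{lemma}

\begin{proof}
Let $E_j$ consist of the members not $\delta$-dominated by the output of the first $j$ rounds. None of them has arrived by the end of round $j$, so their order is still uniform. If $|E_j|\le2M$, then $E_{j+1}$ is empty. Otherwise, round $j+1$ retains the first $2M$ of them. The member in any fixed later position belongs to $E_{j+1}$ only if it is on the $\delta$-frontier of the pool it forms with these $2M$. By symmetry, this has probability at most $M/(2M+1)<1/2$. Hence $\E|E_r|\le|E|2^{-r}$.
\end{proof}

The third lemma concerns a weak version of the rule in Section~\ref{sec:ss}. A \emph{group} is a pool $G$ of $3h$ candidates, placed uniformly at random in slots $Y_1,\ldots,Y_{2h},Z_{h+1},\ldots,Z_{2h}$. Let $y^Q$ now denote the $\delta$-cover of $Q$. The group nominates $Z_i$ when $U_i\le y^{\{Y_1,\ldots,Y_{i-1},Z_i\}}(Z_i)$.

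\begin{lemma}\label{lem:group}
A group $G$ has at most $2M$ nominees in expectation. For each fixed $u$, with probability at least $1/12$ some nominee has utility at least $(1-\delta)u(G)$.
\end{lemma}

\begin{proof}
By symmetry, $Z_i$ is nominated with probability at most $2M/i\le2M/h$. This proves the first claim.

Let $F$ be the $\delta$-band of $u$ in $G$, let $x$ be a maximizer of $u$ in $G$, and define $A,B$ by \eqref{eq:AB}. For $i>h$, let $C_i$ be the event that $x\in\{Y_1,\ldots,Y_i\}$ and $B_j=0$ for all $j>i$. On $C_i$, the cover of $\{Y_1,\ldots,Y_i\}$ gives $F$ weight at least one. Conditioning on the contents of the $Z$-slots and using \eqref{eq:reverse}, we obtain
\[
\Prb\{C_i,\ B_i=1\}\ge\Prb\{C_i\}/i=\Prb\{C_i,\ Y_i=x\}.
\]
The events on the left are disjoint. Summing over $i>h$ gives
\[
\Prb\{B\ge1\}\ge\Prb\bigl\{B=0,\ x\in\{Y_{h+1},\ldots,Y_{2h}\}\bigr\}\ge\tfrac13-\Prb\{B\ge1\}.
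\]
Thus $\Prb\{B\ge1\}\ge1/6$, and Lemma~\ref{lem:swap} gives $\Prb\{A\ge1\}\ge1/12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put
\[
T=\lceil96M/\eta\rceil,\qquad N=48TM^2/\eta,\qquad r=\lceil\log_2(4N/\eta)\rceil.
\]
If $n\le N$, apply the $r$-round filter to the whole pool. Otherwise let $h=\lfloor2n/N\rfloor$, so that
\begin{equation}\label{eq:h}
h\ge n/N,\qquad 3Th\le\frac{\eta n}{8M^2}.
\end{equation}

\proofstep{The rule.}
Form $T$ groups, each with its own variables $U_i$. The first $2Th$ arrivals fill their $Y$-slots and are rejected. The next $Th$ arrivals fill their $Z$-slots, taken in a private uniformly random order. Each nomination can be decided on arrival. Pass the nominees to an $r$-round filter, and let $R$ be the set of all nominees.

Call the remaining arrivals \emph{late}. Let $V$ be the set of late candidates $x$ such that $u(R)<(1-\delta)^2u(x)$ for some $u\in\cU$. Pass the members of $V$ to a second $r$-round filter. The rule retains exactly what the two filters retain, so its budget is $4Mr=O(M\log(M/\eta))$.

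\proofstep{The set $V$ is small.}
For the analysis only, form a group $G_0$ from the first $3h$ late arrivals. There are enough of them by \eqref{eq:h}. Call one of the $T+1$ groups \emph{essential} if it has a nominee that is not $\delta$-dominated by the nominees of all the other groups together. Choosing one such nominee from each essential group gives a $\delta$-separated pool. So at most $M$ groups are essential. The groups are exchangeable, and hence $G_0$ is essential with probability at most $M/(T+1)$.

Condition on the other $T$ groups, their nominations, and the unordered set $G_0$. If $G_0$ meets $V$, fix $u$ with $u(R)<(1-\delta)^2u(G_0)$. By Lemma~\ref{lem:group}, with probability at least $1/12$ some nominee $z$ of $G_0$ has $u(z)\ge(1-\delta)u(G_0)$. Then $u(R)<(1-\delta)u(z)$, and $G_0$ is essential. Therefore
\[
\Prb\{G_0\cap V\ne\varnothing\}\le\frac{12M}{T+1}\le\frac\eta8.
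\]
On the other hand, given the other groups and their nominations, $V$ is fixed and $G_0$ is a uniform $3h$-subset of the late candidates. If $|V|>N$, then $G_0$ misses $V$ with probability at most $(1-N/n)^{3h}\le1/2$. It follows that $\Prb\{|V|>N\}\le\eta/4$.

\proofstep{Combining the guarantees.}
Condition on the contents of all slots in the $T$ groups and on their variables $U_i$. The private order of the $Z$-slots makes the arrival order of $R$ uniform. The order of $V$ is uniform as well. Since $\E|R|\le2MT\le N$, Lemma~\ref{lem:filter} shows that the first filter fails with probability at most $\eta/4$. The probability that $|V|\le N$ and the second filter fails is also at most $\eta/4$.

If both filters succeed, then $S$ $\delta$-dominates every member of $R\cup V$. By the definition of $V$, we then have $u(S)\ge(1-\delta)^3u(x)$ for every late $x$ and every $u$. Finally, by \eqref{eq:h}, all members of the subpool $P^*$ from Lemma~\ref{lem:core} are late except with probability $\eta/4$. Adding the four exceptional probabilities proves the theorem.
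\end{proof}

\subsection{Lower Bound}

The logarithm is forced whenever candidates can be improved in many places and each improvement has only a local effect. Fix integers $D,m\ge1$. A \emph{type} is a pair $(a,j)$ with \emph{site} $a\in[m]^D$ and \emph{level} $j\in[m]$. Call $(b,i)$ a \emph{rival} of $(a,j)$ if
\[
i-j\ge\|a-b\|_\infty.
\]
In particular, every type is a rival of itself. An \emph{$(m,D,\eps)$-grid} consists of descriptions $o$ and $x_{a,j}$ and preferences $u_a$ such that
\begin{equation}\label{eq:grid}
u_a(z)<(1-\eps)u_a(x_{a,j})
\end{equation}
whenever $z=o$, or $z=x_{b,i}$ for a type $(b,i)$ that is not a rival of $(a,j)$.

\begin{proposition}\label{prop:grid}
For every $D\ge1$ there are $c_D>0$ and $m_D$ such that any class with an $(m,D,\eps)$-grid, where $m\ge m_D$, satisfies $\Kall(\eps)\ge c_Dm^D\log m$.
\end{proposition}

\begin{proof}
Choose $\rho=\rho(D)$ with $\sum_{l\ge1}(2l+1)^D\rho^{-l}\le1/20$. In particular $\rho\ge60$. Put
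\[
N=m^D,\qquad J=\Bigl\lfloor\frac{\log N}{4\log\rho}\Bigr\rfloor,\qquad\theta=N^{-2/3}.
\]
All asymptotics are for fixed $D$ and $m\to\infty$, so we may assume $1\le J\le m$. We use only the $NJ$ types of level at most $J$. For such a type $\tau=(a,j)$, let $\lambda_\tau=\rho^{J+1-j}\in[\rho,N^{1/4}]$. We show that no rule with budget at most $NJ/4$ satisfies \eqref{eq:all}.

\proofstep{The input.}
Fix $n\ge\sum_\tau(\lambda_\tau+\theta)$. Each of the $n$ positions independently receives a label. It is \emph{ordinary of type $\tau$} with probability $\lambda_\tau/n$, \emph{planted of type $\tau$} with probability $\theta/n$, and blank with the remaining probability. Next, erase every ordinary label whose type is a rival of the type of some planted label. A position with a surviving label of type $\tau$ \emph{shows} $\tau$ and receives description $x_\tau$. All other positions show nothing and receive $o$.

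The resulting sequence is exchangeable, so it is a random pool in uniformly random order. It suffices to show that the rule fails on this sequence with probability greater than $1/2$. Call a position a \emph{lead} if it shows a type $\tau$ and no earlier position shows a rival of $\tau$.

\proofstep{There are many leads.}
A type $\tau=(a,j)$ has a lead unless one of three events occurs. First, there may be no ordinary label of type $\tau$, which has probability at most $e^{-\rho}$. Second, the earliest ordinary label whose type is a rival of $\tau$ may have a type other than $\tau$. This has probability at most $\sum_{l\ge1}(2l+1)^D\rho^{-l}\le1/20$. Both events refer to the labels before erasure. Third, some planted label may have its site within $\ell_\infty$-distance $J$ of $a$. This has probability at most $\theta J(2J+1)^D=o(1)$.

For large $m$, the three probabilities sum to at most $1/10$. By Markov's inequality, with probability at least $4/5$ there are at least $NJ/2$ leads. The rule then rejects at least $NJ/4$ of them.

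\proofstep{Any lead may be planted.}
Let $\mathcal G_t$ be generated by the seed of the rule, what positions $1,\ldots,t$ show, and which of the positions $1,\ldots,t-1$ are planted. It determines whether $t$ is a rejected lead. We claim that, when $t$ is a lead showing $\tau$,
\begin{equation}\label{eq:posterior}
\Prb\{t\text{ is planted}\mid\mathcal G_t\}\ge\frac\theta{\theta+\lambda_\tau}\ge\tfrac12N^{-11/12}.
\end{equation}
Condition also on the original labels after $t$. Compare the likelihood of the data when the label at $t$ is planted with the likelihood when it is ordinary. In either case the set of erased types is determined, so the likelihood factors over the positions.

Planting at $t$ adds the rivals of $\tau$ to the erased types. No earlier position shows such a rival, so the factors of the earlier positions that show a type are unchanged. The factors of the earlier positions that show nothing can only increase. Position $t$ itself contributes $\theta/n$ if planted and at most $\lambda_\tau/n$ if ordinary. This proves \eqref{eq:posterior}.

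Apply \eqref{eq:posterior} at the successive rejected leads. The probability that there are at least $NJ/4$ of them and none is planted is at most $\exp(-N^{1/12}J/8)=o(1)$.

\proofstep{Planted candidates are indispensable.}
The probability that two planted labels have sites within $\ell_\infty$-distance $J$ is at most $\theta^2NJ^2(2J+1)^D=o(1)$. Outside this event, a planted position of type $\tau$ is the only position showing a rival of $\tau$. By \eqref{eq:grid}, rejecting it makes $u_a(S)<(1-\eps)u_a(P)$, where $a$ is its site. The rule therefore fails with probability at least $4/5-o(1)$.
\end{proof}

\section{Linear and Concave Preferences}
\label{sec:examples}

We apply the general theorems to candidates with $d\ge2$ numerical criteria. In the \emph{linear case}, $\cX=\R_+^d$ and $\cU$ is any class of restrictions of seminorms that contains every function $x\mapsto w\cdot x$ with $w\in\R_+^d$. In the \emph{concave case}, $\cX=[1,\Delta]^d$ with $\Delta\ge e$, and $\cU$ consists of the restrictions of all nonnegative, nondecreasing, concave functions on $\R_+^d$.

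In the concave case, $z\ge\lambda x$ coordinatewise implies $u(z)\ge\lambda u(x)$ for $0\le\lambda\le1$. The class also contains $z\mapsto\min_l z^{(l)}/x^{(l)}$ for each $x\in\cX$. Thus the event in \eqref{eq:all} says exactly that every $x\in P$ has some $z\in S$ with $z\ge(1-\eps)x$. In other words, $S$ is an $\eps$-approximate Pareto set.

\begin{theorem}\label{thm:examples}
There are absolute constants $c,C>0$ such that the following hold for all $d\ge2$, all $0<\eps\le1/4$, and each $K\in\{\Koff,\Kro,\Kss\}$.
\begin{enumerate}[label=(\alph*)]
\item In the linear case,
\[
(c/\eps)^{(d-1)/2}\le K(\eps)\le(C/\eps)^{(d-1)/2},\qquad
\Kall(\eps)=\Theta_d\bigl(\eps^{-(d-1)/2}\log(1/\eps)\bigr).
\]
\item In the concave case,
\[
\Bigl(\frac{c\log\Delta}\eps\Bigr)^{d-1}\le K(\eps)\le\Bigl(\frac{C\log\Delta}\eps\Bigr)^{d-1},\qquad
\Kall(\eps)=\Theta_{d,\Delta}\bigl(\eps^{-(d-1)}\log(1/\eps)\bigr).
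\]
\end{enumerate}
\end{theorem}

Inverting the first bounds in (a), and noting that the loss never exceeds one, gives the optimal loss $\Theta(k^{-2/(d-1)})$ for all $k\ge1$ and $d\ge2$.

The proof uses a theorem of Nasz\'odi, Nazarov, and Ryabogin~\cite{NNR20}. There is an absolute constant $C_0$ such that, for every convex body $L\subset\R^d$ with centroid at the origin and every $0<\beta<1/2$, some polytope $\Pi$ with at most $C_0^d\beta^{-(d-1)/2}$ vertices satisfies $(1-\beta)L\subseteq\Pi\subseteq L$.

\begin{proof}
Write $D=d-1$. In each case we estimate $M$ from both sides and construct a grid. The bounds on $K$ then follow from Theorem~\ref{thm:main}, since factors of size $e^{O(d)}$ can be absorbed into $c$ and $C$. The bounds on $\Kall$ follow from Theorem~\ref{thm:all} and Proposition~\ref{prop:grid}. In the linear case, it suffices to prove the upper bounds for all seminorms and the lower bounds for nonnegative linear functions.

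\proofstep{Frontier size in the linear case.}
Let $x_1,\ldots,x_s$ be $\delta$-separated, with seminorms $u_1,\ldots,u_s$ witnessing this. Apply the quoted theorem with $\beta=\delta/3$ to $L=\operatorname{conv}\{\pm x_1,\ldots,\pm x_s\}$, inside its linear span. For each vertex $p$ of $\Pi$, fix a representation $p=\sum_j\lambda_jx_j$ with $\sum_j|\lambda_j|\le1$. For each $i$, convexity of $u_i$ gives a vertex $p$ with
\[
(1-\delta/3)u_i(x_i)\le u_i(p)\le\bigl(|\lambda_i|+(1-|\lambda_i|)(1-\delta)\bigr)u_i(x_i).
\]
This forces $|\lambda_i|\ge2/3$, so different indices give different vertices. Hence $M(\delta)\le(C_1/\delta)^{D/2}$ for an absolute constant $C_1$.

Conversely, take a maximal set of points at pairwise distances greater than $\sqrt{2\delta}$ in the nonnegative part of the unit ball of $\R^D$. By comparing volumes, it has at least $(8\delta)^{-D/2}$ points. Lift them to unit vectors in $\R_+^d$. Distinct lifts satisfy $x\cdot z=1-\|x-z\|_2^2/2<1-\delta$. Thus $M(\delta)\ge(8\delta)^{-D/2}$.

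\proofstep{A grid in the linear case.}
Let $m=\lfloor(4D\eps)^{-1/2}\rfloor$ and $o=0$, and put
\[
x_{a,j}=\bigl(a,\ Dm^2-\|a\|_2^2+j\bigr),\qquad u_a(x)=(2a,1)\cdot x.
\]
Then $u_a(x_{b,i})=Dm^2+\|a\|_2^2+i-\|a-b\|_2^2$. If $i-j<\|a-b\|_\infty$, then $i-j<\|a-b\|_2^2$, and by integrality $u_a(x_{b,i})\le u_a(x_{a,j})-1$. Since $0<u_a(x_{a,j})\le3Dm^2<1/\eps$, condition \eqref{eq:grid} holds.

\proofstep{Frontier size in the concave case.}
Classify the points by the integers $\lfloor(\log x^{(l)})/\delta\rfloor$ for $l\le D$. If $x,z$ are in the same class and $z^{(d)}\ge x^{(d)}$, then $z\ge(1-\delta)x$. So a $\delta$-separated pool meets each class at most once, and $M(\delta)\le(2\log\Delta/\delta)^D$.

Conversely, let $\delta\le1/2$ and $q=e^{2\delta}$, so that $1/q<1-\delta$. The interval $[1,\Delta]$ contains $s\ge(\log\Delta)/(2\delta)$ integer powers of $q$. Among the $s^d$ points with such coordinates, at least $s^D/d$ have the same product of coordinates. For two distinct such points, $\min_lz^{(l)}/x^{(l)}\le1/q$. They form a $\delta$-separated pool, so $M(\delta)\ge d^{-1}(\log\Delta/(2\delta))^D$.

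\proofstep{A grid in the concave case.}
Let $q=e^{2\eps}$, $m=\lfloor\log\Delta/(2(D^2+1)\eps)\rfloor$, and $o=(1,\ldots,1)$. Extend each site to $\tilde a=(a_1,\ldots,a_D,Dm-\sum_la_l)$, and put
\[
x_{a,j}^{(l)}=q^{D\tilde a_l+j}\in[1,\Delta],\qquad u_a(x)=\min_{l\le d}q^{-D\tilde a_l}x^{(l)}.
\]
The coordinates of $\tilde a-\tilde b$ sum to zero, so the largest is at least $\|a-b\|_\infty/D$. Hence $u_a(x_{b,i})\le q^{i-\|a-b\|_\infty}$. Also $u_a(x_{a,j})=q^j$ and $u_a(o)\le1$. Since $1/q<1-\eps$, condition \eqref{eq:grid} holds.
\end{proof}

\section{Discussion}
\label{sec:discussion}

A decision maker who selects online before the preferences are known faces two uncertainties, about the later candidates and about the eventual utility. When the worst-case frontier size grows like a power of $1/\delta$, only the second affects the order of the budget needed for a given expected loss. Random order or one sample per distribution is then as good as seeing the whole pool, up to a constant factor. This changes when the retained set must serve all preferences simultaneously. For linear and concave preferences, irrevocability then costs a logarithmic factor.

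Numerical information is essential here, in contrast with the results of~\cite{CKZ26}. Among $n$ pairwise incomparable points in the plane, any one could be $(1,1)$ while the others lie near $(1,0)$ or $(0,1)$, with the same coordinate ranks. A rule that sees only these ranks therefore has worst-case loss at least $(1-k/n)/2$ for the sum of the coordinates.

Several questions remain. When $M$ grows more slowly than every power, Theorem~\ref{thm:sharp} shows that $M$ need not determine the online budget, and we do not know a finer parameter that does. We have not determined the leading constants in Theorem~\ref{thm:examples}, or the budget for the simultaneous guarantee in adversarial order. Our general rules compute covers for an arbitrary class, and we make no claim about their running time. It would also be useful to treat a final decision that chooses a team from the retained set.

\section*{Declaration of AI usage}
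This paper was written by an AI system. Its proofs have not been checked by a proof assistant.

\phantomsection
\appendix

\section{Probability Estimates}
\label{app:estimates}

The first estimate controls nominations made along a random order. The second transfers this control from samples to real candidates. Neither requires any relation between the weights of different pools.

\bigskip
\noindent\textbf{Reverse exposure}

\begin{lemma}\label{lem:reverse}
Let $Y_1,\ldots,Y_n$ be a uniformly random ordering of a fixed pool, and let $Q_i=\{Y_1,\ldots,Y_i\}$. Suppose that every subpool $Q$ carries weights $w^Q:Q\to[0,1]$. Put $B_i=\ind\{U_i\le w^{Q_i}(Y_i)\}$ and $\mathcal F_i=\sigma(Y_j,U_j:j>i)$. Then
\begin{equation}\label{eq:reverse}
\Prb\{B_i=1\mid\mathcal F_i\}=w^{Q_i}(Q_i)/i.
\end{equation}
For $0\le h\le n$, the sum $B=\sum_{i>h}B_i$ satisfies the following bounds.
\begin{enumerate}[label=(\alph*)]
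\item If $w^{Q_i}(Q_i)\le W_i$ always, for constants $W_i$, then $\E[2^B]\le\exp(\sum_{i>h}W_i/i)$.
\item If $W\ge0$ and $G$ is the event that $w^{Q_i}(Q_i)\ge W$ for all $i>h$, then
\[
\E[(2/3)^B\ind_G]\le\exp\Bigl(-\frac{W(n-h)}{3n}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The field $\mathcal F_i$ determines $Q_j$ for $j\ge i$ and $B_j$ for $j>i$. Given $\mathcal F_i$, the candidate $Y_i$ is uniform in $Q_i$. This proves \eqref{eq:reverse}. Under the hypothesis of (a), it follows that $\E[2^{B_i}\mid\mathcal F_i]\le e^{W_i/i}$. For (b), it follows that
\[
\E\bigl[(2/3)^{B_i}\ind\{w^{Q_i}(Q_i)\ge W\}\mid\mathcal F_i\bigr]\le e^{-W/(3n)}.
\]
In each case, take conditional expectations of the product successively for $i=h+1,\ldots,n$.
\end{proof}

\bigskip
\noindent\textbf{Exchanging samples and candidates}

\begin{lemma}\label{lem:swap}
Let $Y_1,\ldots,Y_{2h},Z_{h+1},\ldots,Z_{2h}$ be distinct random members of a fixed pool. Suppose that their joint distribution is unchanged when $Y_i$ and $Z_i$ are exchanged, for any one $i>h$. Fix a set $F$ and weights $y^Q:Q\to[0,1]$ for every subpool $Q$, and define $A,B$ by \eqref{eq:AB}. Then
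\[
\E[(3/2)^A2^{-B}]\le1,\qquad\E[(3/2)^B2^{-A}]\le1,\qquad\Prb\{A\ge1\}\ge\tfrac12\Prb\{B\ge1\}.
\]
\end{lemma}

\begin{proof}
Condition on $Y_1,\ldots,Y_h$, on the unordered pairs $\{Y_i,Z_i\}$ for $i>h$, and on all the $U_i$. The orientations of the pairs are then independent and uniform. Reveal them in increasing order of $i$. Given the earlier orientations, reversing pair $i$ exchanges $A_i$ and $B_i$. Hence $A_i+B_i$ is already determined, and if it equals one, then $(A_i,B_i)$ is equally likely to be $(1,0)$ or $(0,1)$.

The conditional mean of $(3/2)^{A_i}2^{-B_i}$ is therefore $1$, $1$, or $3/4$, according as $A_i+B_i$ is $0$, $1$, or $2$. This proves the first inequality, and the second follows in the same way. For the third, consider the first index with $A_i+B_i\ge1$, which exists whenever $B\ge1$. At that index, $A_i=1$ with conditional probability at least $1/2$.
\end{proof}

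\end{document}
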